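\documentclass{article}

\usepackage[bmargin=25mm,tmargin=25mm,lmargin=30mm,rmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\cG}{\mathcal{G}}

\title{Purple edges and Ramsey--Tur\'an numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g(n;s,t)$ be the maximum number of purple edges in a red/blue/purple colouring of~$K_n$ that has neither a red/purple~$K_s$ nor a blue/purple~$K_t$. Lesgourgues, Liebenau, and Taylor proved that $g(n;s,cn)$ is asymptotic to the Ramsey--Tur\'an number $\RT_s(n,cn)$ when $c$ is small in terms of~$s$. We give a short, self-contained proof that works for every $c\in(0,1]$ and does not evaluate either quantity.
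\end{abstract}

\section{Introduction}

The Ramsey number $R(s,t)$ is the least~$n$ for which no red/blue edge-colouring of~$K_n$ avoids both a red~$K_s$ and a blue~$K_t$. Starting from a puzzle of Angell, Lesgourgues, Liebenau, and Taylor~\cite{LLT} asked how many edges can carry both colours, for $n<R(s,t)$, while these cliques are still avoided. They call such edges \emph{purple}. Accordingly, a \emph{red/blue/purple colouring} of~$K_n$ is a partition $R\cup B\cup P$ of its edge set, and it is \emph{$(s,t)$-free} if the clique numbers satisfy $\omega(R\cup P)<s$ and $\omega(B\cup P)<t$. Here $t$ need not be an integer.

\begin{definition}[\cite{LLT}]
Whenever $K_n$ has an $(s,t)$-free colouring, $g(n;s,t)$ is the maximum of~$|P|$ over all such colourings.
\end{definition}

The Ramsey--Tur\'an number $\RT_s(n,t)$ is the maximum of $e(G)$ over all $K_s$-free graphs~$G$ on $n$ vertices with $\alpha(G)<t$; see~\cite{SS} for a survey. In an $(s,t)$-free colouring, $R\cup P$ is one of these graphs, because its independent sets are blue cliques. Hence, as observed in~\cite{LLT},
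\begin{equation}\label{eq:upper}
g(n;s,t)\le \RT_s(n,t).
\end{equation}

The main theorem of Lesgourgues, Liebenau, and Taylor~\cite[Theorem~1.3]{LLT} states that~\eqref{eq:upper} is asymptotically tight for $s\ge3$ and $t=cn$, provided that $c>0$ is sufficiently small. Their proof, the only one we know of, evaluates both sides. For odd~$s$, they take a strong product of a clique with a coloured blow-up of a graph of Brandt~\cite{Brandt}. For even~$s$, they combine Brandt's graphs with the Fox--Loh--Zhao refinement~\cite{FLZ} of the Bollob\'as--Erd\H{o}s graph~\cite{BE}, and add random red edges. The resulting counts match the value of $\RT_s(n,cn)$ determined by L\"uders and Reiher~\cite{LR}, whose theorem requires $c$ to be small. For triangles, a further construction and the results of~\cite{Andrasfai,LPR1,LPR2} extend the conclusion to all $c\in(0,1]$ outside $(1/3,4/11)$, and to that interval as well if a conjecture of Andr\'asfai holds~\cite[Theorem~1.4(i)]{LLT}. Subsequent work on purple edges~\cite{CDHHS} concerns the case in which they form a matching.

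We show that the two sides can be compared directly, for all $s$ and~$c$ at once.

\begin{theorem}\label{thm:main}
For every integer $s\ge3$ and every constant $c\in(0,1]$,
\[g(n;s,cn)=(1-o(1))\,\RT_s(n,cn).\]
\end{theorem}

This contains Theorems~1.3 and~1.4(i) of~\cite{LLT}, without the restriction on~$c$ and without Andr\'asfai's conjecture. The idea is to maximise the edge density over $K_s$-free graphs~$G$ with $\alpha(G)<c\,v(G)$ of \emph{all orders} simultaneously. The supremum bounds $\RT_s(n,cn)$ from above by definition. Conversely, one fixed graph that nearly attains it can be blown up to any large order, and almost all edges of the blow-up can be made purple.

Both ingredients are known. The colouring of the blow-up is that of~\cite[Section~2.1]{LLT}, and our lower bound is the computation done for Brandt's graphs in~\cite[Theorem~3.1]{LLT}. Passing from a single graph to a limiting density by blowing up is standard in Ramsey--Tur\'an theory; see, for instance, the proof of~\cite[Theorem~3.1]{LR}. Our contribution is to apply the colouring to an unspecified near-optimal graph, which makes all the extremal constructions and upper bounds above unnecessary.

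The same colouring also gives a quick treatment of triangles when $t$ is sublinear.

\begin{theorem}\label{thm:triangle}
Fix $\eps>0$ and let $t=t(n)$ satisfy $(1+\eps)\sqrt{2n\log n}\le t\le n$. Then
\[g(n;3,t)\ge \tfrac25\,\RT_3(n,t)\]
for all large~$n$. If moreover $t\gg\sqrt{n\log n}$, then $g(n;3,t)=(1-o(1))\,\RT_3(n,t)$.
\end{theorem}

This strengthens~\cite[Theorem~1.4(ii)]{LLT}, where the two factors are $\delta(\eps)>0$ and $1/2-o(1)$. Any such statement implies $R(3,t)=\Omega(t^2/\log t)$, so here, unlike in Theorem~\ref{thm:main}, we rely on an outside result. In place of the triangle-free process used in~\cite{LLT}, we take the more recent graphs of Hefty, Horn, King, and Pfender~\cite{HHKP}, and the better constants are due to these graphs.

\medskip
\noindent{\bf Organisation.}
Section~\ref{sec:prelim} proves the two elementary facts that we need. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:linear} and Theorem~\ref{thm:triangle} in Section~\ref{sec:sublinear}, and close with some remarks in Section~\ref{sec:remarks}.

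\section{Preliminaries}\label{sec:prelim}

{\bf Notation.}
The order, size, and independence number of a graph~$G$ are $v(G)$, $e(G)$, and $\alpha(G)$. We write $[m]=\{1,\dots,m\}$, and $f\gg h$ means $h=o(f)$. Logarithms are natural.

\subsection{Colouring a blow-up}

The following is the balanced case of~\cite[Definition~2.1]{LLT}.

\begin{definition}\label{def:blowup}
Given a graph~$G$ and an integer $m\ge1$, colour the complete graph on $V(G)\times[m]$ by making the edge between $(u,i)$ and $(v,j)$
\[
\text{red if $uv\in E(G)$ and $i=j$,}\qquad
\text{purple if $uv\in E(G)$ and $i\ne j$,}\qquad
\text{blue otherwise.}
\]
The graph $R\cup P$ is called a \emph{balanced blow-up} of~$G$.
\end{definition}

We record its properties in a variant of~\cite[Proposition~2.2]{LLT}.

\begin{proposition}\label{prop:blowup}
Let $G$ be a $K_s$-free graph on $k$ vertices, and let $m,n$ be integers with $2\le n\le mk$. If $t>m\,\alpha(G)$, then $g(n;s,t)$ is defined and
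\[g(n;s,t)\ge\Big(1-\frac1m\Big)\frac{e(G)}{k^2}\,n(n-1).\]
\end{proposition}

\begin{proof}
In the colouring of Definition~\ref{def:blowup}, a red/purple clique projects injectively to a clique of~$G$. A blue/purple clique has at most $\alpha(G)$ vertices in each of the $m$ layers $V(G)\times\{i\}$. So the colouring is $(s,t)$-free, and it has $m(m-1)e(G)$ purple edges. A uniformly random set of $n$ vertices contains any given edge with probability at least $n(n-1)/(mk)^2$. The restriction to some such set therefore has the required number of purple edges.
\end{proof}

\subsection{Triangle-free graphs with small independence number}

To see that the quantities in Theorem~\ref{thm:main} are defined at all, we need a classical fact. We include the usual deletion argument.

\begin{proposition}[Erd\H{o}s~\cite{Erdos}]\label{prop:erdos}
For every $c>0$ there is a triangle-free graph~$G$ with $\alpha(G)<c\,v(G)$.
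\end{proposition}

\begin{proof}
Let $k$ be large, $a=\lceil ck\rceil$ and $p=k^{-3/4}$. In the random graph $G(2k,p)$, the expected total number of triangles and independent $a$-sets is at most
\[(2kp)^3+4^ke^{-p\binom a2}=8k^{3/4}+o(1)<k.\]
So in some outcome we can destroy all of them by deleting $k$ vertices. The remaining $k$ vertices induce the required graph.
\end{proof}

\section{All clique sizes with linear independence number}\label{sec:linear}

For $s\ge3$ and $c\in(0,1]$, let $\cG_s(c)$ be the family of all $K_s$-free graphs~$G$ with $\alpha(G)<c\,v(G)$, and put
\[\rho_s(c)=\sup_{G\in\cG_s(c)}\frac{e(G)}{v(G)^2}.\]
The family is non-empty by Proposition~\ref{prop:erdos}, and each member has an edge since $c\le1$. Thus $0<\rho_s(c)\le1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any $G\in\cG_s(c)$, and let $k=v(G)$ and $m=\lceil n/k\rceil$. As $n\to\infty$, we have $m\,\alpha(G)/n\to\alpha(G)/k<c$. So Proposition~\ref{prop:blowup} applies with $t=cn$ for all large~$n$. Together with~\eqref{eq:upper} and the definition of $\rho_s(c)$, it gives
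\[
\frac{e(G)}{k^2}-o(1)\;\le\;\frac{g(n;s,cn)}{n^2}\;\le\;\frac{\RT_s(n,cn)}{n^2}\;\le\;\rho_s(c).
\]
We may choose $G$ with $e(G)/k^2$ arbitrarily close to $\rho_s(c)$. Hence both middle terms converge to $\rho_s(c)>0$, and their ratio tends to~$1$.
\end{proof}

Although the proof exploits the strict inequality in the definition of $\cG_s(c)$, the result does not depend on this convention. This is shown by the following extension, which we also use in Section~\ref{sec:sublinear}.

\begin{corollary}\label{cor:robust}
Let $s\ge3$ and $c\in(0,1]$. If $t=t(n)\le n$ and $t/n\to c$, then both $g(n;s,t)$ and $\RT_s(n,t)$ equal $(\rho_s(c)+o(1))n^2$.
\end{corollary}

\begin{proof}
The lower bound above is unchanged, and $\RT_s(n,t)\le\rho_s(t/n)n^2$. So it suffices to show that $\rho_s$ is continuous. Since $\rho_s$ is non-decreasing, this follows once we prove that $\rho_s(a)\ge(a/b)^2\rho_s(b)$ for $0<a<b\le1$.

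Given $G\in\cG_s(b)$, choose a rational $\lambda\in[a/b,1)$ such that $\eta=a-\lambda\,\alpha(G)/v(G)$ is positive, and take any $F\in\cG_s(\eta)$. For a suitable~$N$, form the disjoint union of balanced blow-ups of $G$ and~$F$ on $\lambda N$ and $(1-\lambda)N$ vertices, respectively. This graph is $K_s$-free, and its independence number is less than $(a-\eta)N+\eta N=aN$. Counting its edges gives $\rho_s(a)\ge\lambda^2e(G)/v(G)^2\ge(a/b)^2e(G)/v(G)^2$. Now take the supremum over~$G$.
\end{proof}

\section{Triangles with sublinear independence number}\label{sec:sublinear}

Neighbourhoods in triangle-free graphs are independent, so $\RT_3(n,t)\le nt/2$. We approach this bound by applying Proposition~\ref{prop:blowup} to the following graphs.

\begin{theorem}[{Hefty, Horn, King, and Pfender~\cite[Theorem~1.3 and Section~6]{HHKP}}]\label{thm:HHKP}
For every large~$k$ there is a triangle-free graph~$G_k$ on $k$ vertices whose independence number and average degree are both $(1+o(1))\sqrt{k\log k}$ as $k\to\infty$.
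\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
By passing to subsequences, we may assume that $t/n$ converges. Corollary~\ref{cor:robust} deals with a positive limit, so suppose that $t=o(n)$. Decreasing~$\eps$ preserves the hypothesis, so we may also take $\eps$ to be an arbitrarily small constant.

Put $h(x)=\sqrt{xn\log(n/x)}$. Let $m$ be the largest integer in $[2,n/3]$ with $(1+\eps)h(m)\le t$; it exists because $2$ has this property. From $\sqrt{mn}\le h(m)\le t$ we get $m=o(n)$. In particular $m+1\le n/3$, so by maximality
\begin{equation}\label{eq:maximal}
t<(1+\eps)h(m+1)\le(1+\eps)\sqrt{1+1/m}\;h(m).
\end{equation}
Let $k=\lceil n/m\rceil$. Then $k\to\infty$ and $k=(1+o(1))n/m$, so Theorem~\ref{thm:HHKP} yields
\[m\,\alpha(G_k)=(1+o(1))h(m)<t\qquad\text{and}\qquad \frac{e(G_k)}{k^2}=(1+o(1))\frac{h(m)}{2n}.\]
Proposition~\ref{prop:blowup} and~\eqref{eq:maximal} now give
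\[g(n;3,t)\ge\frac{1-o(1)}{1+\eps}\cdot\frac{1-1/m}{\sqrt{1+1/m}}\cdot\frac{nt}{2}.\]
As $m\ge2$, the middle factor is at least $1/\sqrt6>2/5$, which proves the first assertion. If $t\gg\sqrt{n\log n}$, then~\eqref{eq:maximal} forces $m\to\infty$, so the middle factor tends to~$1$. Since $\eps$ is arbitrarily small, the second assertion follows from~\eqref{eq:upper}.
\end{proof}

In~\cite{HHKP}, the upper bound on $\alpha(G_k)$ is Theorem~1.3, while the density is recorded in Sections~2 and~6. The former alone is enough to recover~\cite[Theorem~1.4(ii)]{LLT}. Indeed, by Tur\'an's theorem the average degree~$d$ of~$G_k$ is at least $k/\alpha(G_k)-1\ge k^{1/2-o(1)}$. Shearer's bound $\alpha(G_k)\ge k(\log d-1)/d$ for triangle-free graphs~\cite{Shearer} then gives $d\ge(1/2-o(1))\sqrt{k\log k}$, and the same proof yields the factors $1/5$ and $1/2-o(1)$.

\section{Concluding remarks}\label{sec:remarks}

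{\bf The common limit.}\\
By Theorem~\ref{thm:main}, every asymptotic estimate for $\RT_s(n,cn)$ is also one for $g(n;s,cn)$. For example, the explicit lower bounds of~\cite[Section~5.1]{LLT} follow from their uncoloured counterparts in~\cite[Section~2]{LR}. Our argument gives neither the value of $\rho_s(c)$ nor, in general, a rate of convergence.

\medskip
\noindent{\bf Larger cliques with sublinear independence number.}\\
When $t=o(n)$, the graph to be blown up must change with~$n$, and the argument of Section~\ref{sec:linear} no longer applies as it stands. Let $R^{-1}(s,n)$ be the least independence number of a $K_s$-free graph of order~$n$. Since $R^{-1}(3,n)=\Theta(\sqrt{n\log n})$, Theorem~\ref{thm:triangle} settles the triangle analogue of the following question.

\begin{question}
Let $s\ge4$. Is $g(n;s,t)=(1-o(1))\,\RT_s(n,t)$ whenever $t\gg R^{-1}(s,n)$?
\end{question}

\end{document}
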